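# A short proof of the first-price pacing equilibrium theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conitzer, Kroer, Panigrahi, Schrijvers, Sodomka, Stier-Moses and Wilkens proved that every first-price auction market with budgets has a pacing equilibrium. They also proved that its multipliers are unique, dominate all budget-feasible multipliers, and maximize revenue. We prove this theorem by two short, independent arguments. For existence, we maximize a function of the allocation whose partial derivatives are the paced bids. The remaining claims follow from one chain of inequalities. The proof needs no lattice lemma, tie-breaking analysis, perturbation of the market, fixed-point theorem, or duality theory.

## 1. The theorem

There is a finite nonempty set $N$ of bidders and a finite set $M$ of divisible goods. Bidder $i$ has a budget $B_i>0$ and a value $v_{ij}\ge 0$ for good $j$. An *allocation* is a matrix $x\ge 0$ with $\sum_i x_{ij}\le 1$ for every $j$. It gives bidder $i$ the value
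$$u_i(x)=\sum_j v_{ij}x_{ij}.$$

Given *pacing multipliers* $\alpha\in[0,1]^N$, bidder $i$ bids $\alpha_iv_{ij}$ on good $j$. The price of good $j$ and the spend of bidder $i$ are
$$p_j=\max_i\alpha_iv_{ij},\qquad s_i=\sum_j p_jx_{ij}.$$

The pair $(\alpha,x)$ is *budget-feasible* (a BFPM in [1]) if the following hold.

- **(H)** Goods go to highest bidders: $x_{ij}>0$ implies $\alpha_iv_{ij}=p_j$.
- **(C)** Demanded goods are sold completely: $p_j>0$ implies $\sum_i x_{ij}=1$.
- **(B)** Budgets are respected: $s_i\le B_i$.

It is a *first-price pacing equilibrium* (FPPE) if in addition:

- **(P)** No bidder is paced unnecessarily: $\alpha_i<1$ implies $s_i=B_i$.

By (H), $s_i=\alpha_iu_i(x)$. By (C), the *revenue* $\sum_i s_i$ equals $\sum_jp_j$.

**Theorem 1** (Conitzer et al. [1, Theorem 1 and Corollaries 1–2]).

**(a)** An FPPE exists.

**(b)** If $(\alpha,x)$ is an FPPE and $(\beta,y)$ is budget-feasible, then $\beta_i\le\alpha_i$ for every $i$.

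**(c)** All FPPE have the same multipliers, which form the greatest budget-feasible vector. Every FPPE maximizes revenue among budget-feasible pairs. All FPPE also have the same prices, net utilities $u_i(x)-s_i$, and welfare $\sum_i u_i(x)$.

## 2. Previous proofs and what is new

I know of three approaches to this theorem or its parts.

**Perturbation.** Borgs et al. [2] obtained existence as a limit of equilibria of randomly perturbed auctions.

**The lattice argument.** The proof in [1] has four steps.

1. Show that budget-feasible vectors are closed under coordinatewise maximum, by a case analysis of ties.
2. Pass to a limit to obtain a greatest vector.
3. Show that this vector supports an equilibrium, by redistributing goods along chains of tied bidders and raising their multipliers.
4. Show that no smaller vector supports an equilibrium.

Closure under coordinatewise maximum is also the approach of Alimohammadi, Mehta and Perlroth [3, Appendix B]. Afiouni and Kroer [4] combine it with smoothing to treat abstract mechanisms. Finster, Goldberg and Lock [5] use the analogous closure of feasible prices under coordinatewise minimum. They prove revenue optimality among all posted prices.

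**Convex duality.** Equilibria are the solutions of a quasi-linear version [7, 8] of the Eisenberg–Gale program [6]. This is shown in [1, Theorem 3] through the Karush–Kuhn–Tucker (KKT) conditions, and it gives existence. Strict convexity of the reduced dual gives uniqueness. Afiouni and Kroer [4] and Xie et al. [9] develop this approach for richer auctions. It needs a theorem on the existence of Lagrange multipliers, and part (b) still needs a separate argument.

**What is new.** The theorem is known. The contribution is the proof in Section 3, which makes two simplifications.

1. *The multipliers are given by a formula.* We set $\alpha_i=B_i/\max\{u_i(x),B_i\}$. If bidders pay their bids, this enforces (B) and (P) for every allocation. Only (H) remains, and one derivative gives it. This replaces step 3, or alternatively the KKT theorem with its auxiliary and dual variables.
2. *An equilibrium is compared directly with an arbitrary budget-feasible pair.* The two vectors need not be comparable in advance. Steps 1 and 2 disappear, and the existence of a greatest vector becomes a consequence.

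Both arguments have precedents. Maximizing a potential and shifting a little of one good is the idea of Eisenberg and Gale [6], in markets where all money is spent. Up to a constant, our potential is the objective of [7, 8] with its auxiliary variables maximized out. Counting the money of bidders whose multipliers rise is used in [1] for two comparable vectors (Lemma 3) and for equilibria of two different markets (Proposition 3). To my knowledge, the resulting proof of the whole theorem has not appeared before.

The only outside facts we use are elementary calculus and the existence of a maximum of a continuous function on a nonempty compact set.

## 3. Proof of Theorem 1

**(a)** The function $a_i(t)=B_i/\max\{t,B_i\}$ is continuous on $\mathbb R$, with values in $(0,1]$. Hence
$$F(x)=\sum_i\int_0^{u_i(x)}a_i(t)\,dt$$
is continuously differentiable. Let $x$ maximize $F$ over the nonempty compact set of allocations with $\sum_ix_{ij}=1$ for all $j$. Put $\alpha_i=a_i(u_i(x))$. Then (C) holds by construction, and
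$$\frac{\partial F}{\partial x_{ij}}(x)=\alpha_iv_{ij}.$$
If $x_{ij}>0$ and $\alpha_kv_{kj}>\alpha_iv_{ij}$ for some $k$, then moving a little of good $j$ from $i$ to $k$ would increase $F$. So (H) holds. Therefore $s_i=\alpha_iu_i(x)=\min\{u_i(x),B_i\}$, which gives (B). It also gives (P), because $\alpha_i<1$ means $u_i(x)>B_i$.

**(b)** Let $p$ and $q$ be the prices under $\alpha$ and $\beta$, and put
$$S=\{i:\beta_i>\alpha_i\},\qquad J=\{j:q_j>p_j\}.$$
Condition (H) gives two facts.

- **(i)** *Under $y$, goods in $J$ go only to bidders in $S$.* If $j\in J$ and $y_{ij}>0$, then $\beta_iv_{ij}=q_j>p_j\ge\alpha_iv_{ij}$.
- **(ii)** *Under $x$, bidders in $S$ pay only for goods in $J$.* If $i\in S$ and $p_jx_{ij}>0$, then $v_{ij}>0$ and $q_j\ge\beta_iv_{ij}>\alpha_iv_{ij}=p_j$.

Each good in $J$ has $q_j>0$, so it is sold completely under $y$. Each bidder in $S$ has $\alpha_i<1$, so she spends her whole budget under $x$. Hence
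$$
\sum_{j\in J}q_j
\;\overset{\text{(i)}}{=}\;\sum_{i\in S}\sum_{j\in J}q_jy_{ij}
\;\le\;\sum_{i\in S}B_i
\;\overset{\text{(ii)}}{=}\;\sum_{i\in S}\sum_{j\in J}p_jx_{ij}
\;\le\;\sum_{j\in J}p_j. \tag{1}
$$
Since $q_j>p_j$ on $J$, the set $J$ is empty. Then (1) gives $\sum_{i\in S}B_i=0$, so $S$ is empty.

**(c)** By (b), the multipliers of any FPPE form the greatest budget-feasible vector. So they are unique, and so are the prices. Revenue equals $\sum_j\max_i\alpha_iv_{ij}$, which is nondecreasing in $\alpha$, so every FPPE maximizes it.

Finally, $\alpha_i>0$, since $\alpha_i=0$ would give $s_i=0<B_i$, contrary to (P). Thus, again by (P),
$$u_i(x)-s_i=(1/\alpha_i-1)s_i=(1/\alpha_i-1)B_i,$$
which depends only on $\alpha$. Welfare is the sum of these net utilities and the revenue. ∎

This completes the proof. It allows ties, zero values, goods that nobody wants, and bidders who want nothing.

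**Example.** Take one good, values $(2,1)$ and budgets $(\tfrac12,1)$. The equilibrium multipliers are $(\tfrac12,1)$, so both bidders bid $1$. Giving the whole good to bidder 2 is budget-feasible but violates (P). Thus a proof that first finds the greatest multipliers must still find the right way to split ties. Maximizing $F$ does both at once. Here, with $t=x_{11}=1-x_{21}$, the derivative of $F$ is $\min\{2,1/(2t)\}-1$. It vanishes at the equilibrium split $t=\tfrac12$.

## 4. Supplements

Nothing below is needed for Theorem 1. We first record two other known results that follow from the same count. We then prove the other two theorems of [1], so that all three have self-contained proofs here.

### 4.1 Two consequences of the count

**Corollary 2** ([1, Propositions 5 and 11]). Raising the budgets from $B$ to $B'\ge B$ raises equilibrium revenue by an amount between $0$ and $\sum_i(B_i'-B_i)$.

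*Proof.* Let $(\alpha,x)$ and $(\beta,y)$ be FPPE for $B$ and $B'$, with prices $p$ and $q$. The first pair is budget-feasible for $B'$, so $p\le q$ by Theorem 1(b). The two halves of (1) now read $\sum_{J}q_j\le\sum_{S}B'_i$ and $\sum_{S}B_i\le\sum_{J}p_j$. Hence
$$0\le\sum_j(q_j-p_j)=\sum_{j\in J}(q_j-p_j)\le\sum_{i\in S}(B'_i-B_i)\le\sum_i(B'_i-B_i).\qquad∎$$

**Corollary 3** (the revenue statement of [5]). Let $q\ge0$ be any prices. Let $y$ be an allocation in which each $y_i$ maximizes $\sum_j(v_{ij}-q_j)z_j$ over all $z\ge0$ with $q\cdot z\le B_i$. Goods may remain unsold. Then $\sum_{i,j}q_jy_{ij}$ is at most the FPPE revenue.

*Proof.* Let $\beta_i$ be the largest number in $[0,1]$ with $\beta_iv_{ij}\le q_j$ for all $j$. Since optimal bundles exist, $q_j=0$ implies $v_{ij}=0$. An optimizing bidder spends only on goods with her best ratio $v_{ij}/q_j$, and only if that ratio is at least $1$. So $q_jy_{ij}>0$ implies $\beta_iv_{ij}=q_j$.

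Now take an FPPE $(\alpha,x)$ with prices $p$, and define $S$ and $J$ as before. Facts (i) and (ii) hold with the same proofs. So under $y$, the goods in $J$ earn at most $\sum_SB_i\le\sum_Jp_j$. Each other good earns at most $q_j\le p_j$. ∎

### 4.2 Competitive equilibrium

The remaining two proofs use the following observation.

**(∗)** Let $\alpha\ge0$. Suppose that $p$ and $x$ satisfy (C), and that $\alpha_iv_{ij}\le p_j$ for all $i,j$, with equality whenever $x_{ij}>0$. Then $p_j=\max_i\alpha_iv_{ij}$.

Indeed, a good with positive price has a buyer, and a good with price zero has only zero bids.

Prices $p\ge0$ and an allocation $x$ form an *equal-rates competitive equilibrium* if (C) holds and, for each $i$:

- the bundle $x_i$ maximizes $\sum_j(v_{ij}-p_j)z_j$ over $z\in[0,1]^M$ with $p\cdot z\le B_i$;
- there is a rate $r_i$ such that $v_{ij}=r_ip_j$ whenever $x_{ij}>0$, and $r_i=1$ if $p\cdot x_i<B_i$.

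In [1] the rate condition is written $v_{ij}/p_j=r_i$. We clear the denominator to allow zero prices.

**Theorem 4** ([1, Theorem 2]). The equal-rates competitive equilibria are exactly the prices and allocations of FPPE.

*Proof.* An affordable bundle $x_i$ satisfying the rate condition has net utility $(r_i-1)\,p\cdot x_i=(r_i-1)B_i$.

Given an FPPE, put $r_i=1/\alpha_i\ge1$. The rate condition holds by (H) and (P). Since $v_{ij}\le r_ip_j$ for all $j$, every affordable $z$ has net utility at most $(r_i-1)\,p\cdot z\le(r_i-1)B_i$. So $x_i$ is optimal.

Conversely, take an equal-rates competitive equilibrium. Comparing $x_i$ with $z=0$ gives $r_i\ge1$. Suppose that $v_{ij}>r_ip_j$, so that $x_{ij}=0$. Let $e_j$ be the $j$th unit vector. For small $\varepsilon>0$, the bundle
$$(1-\varepsilon p_j/B_i)\,x_i+\varepsilon e_j$$
is affordable and lies in $[0,1]^M$. It improves net utility by $\varepsilon(v_{ij}-r_ip_j)>0$, a contradiction. So (∗) applies with $\alpha_i=1/r_i$, and $(\alpha,x)$ is an FPPE with prices $p$. ∎

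### 4.3 The Eisenberg–Gale program

Consider the following pair of programs from [8].

- **Primal.** Maximize $V=\sum_i(B_i\log w_i-\delta_i)$ over allocations $x$ and vectors $w,\delta$ with $\delta_i\ge0$ and $0<w_i\le u_i(x)+\delta_i$.
- **Dual.** Minimize $D=\sum_jp_j-\sum_iB_i\log\alpha_i$ subject to $0<\alpha_i\le1$ and $p_j\ge\alpha_iv_{ij}$ for all $i,j$.

**Theorem 5** ([1, Theorem 3]). The pair $(\alpha,x)$ is an FPPE with prices $p$ if and only if $(\alpha,p)$ is dual optimal and $(x,w,\delta)$ is primal optimal for some $w,\delta$.

*Proof.* Take feasible points of the two programs. Put $K=\sum_iB_i(\log B_i-1)$ and $t_i=\alpha_iw_i/B_i$. Expanding the right side verifies that
$$
\begin{aligned}
D+K-V={}&\sum_jp_j\Big(1-\sum_ix_{ij}\Big)+\sum_{i,j}x_{ij}(p_j-\alpha_iv_{ij})+\sum_i(1-\alpha_i)\delta_i\\
&+\sum_i\alpha_i\big(u_i(x)+\delta_i-w_i\big)+\sum_iB_i(t_i-1-\log t_i).
\end{aligned}
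$$
Every term is nonnegative. Given an FPPE, the choice $\delta_i=B_i-s_i$ and $w_i=B_i/\alpha_i=u_i(x)+\delta_i$ makes every term zero. So it gives optimal points of both programs.

By Theorem 1(a), the value zero is attained. Hence every term vanishes at every pair of optimal points. The first two sums then give (C), (H) and, by (∗), the correct prices. The last three give
$$s_i=\alpha_iu_i(x)=\alpha_iw_i-\alpha_i\delta_i=B_i-\delta_i,$$
with $\delta_i=0$ whenever $\alpha_i<1$. This gives (B) and (P). ∎
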